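\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{Balletti's inequalities for three-dimensional lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $h^*$-vector of a lattice polytope records the number of lattice points in each of its dilates. In this paper we prove the inequalities conjectured by Balletti for the $h^*$-vectors of three-dimensional lattice polytopes with interior lattice points, which are an analogue of Scott's inequality for polygons. We strengthen two of these inequalities, and show that the stronger versions are sharp for every number of interior points. Our main tool is an exact formula for $h_2^*-h_1^*$ in terms of the minimal model of a surface with the given Newton polytope.
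\end{abstract}

\section{Introduction}

A lattice polytope is the convex hull of finitely many points of $\ZZ^d$. If $P$ is such a polytope of dimension $d$, then
\[\sum_{n\geq 0}|nP\cap\ZZ^d|\,z^n=\frac{1+h_1^*z+\cdots+h_d^*z^d}{(1-z)^{d+1}}\]
for some nonnegative integers $h_i^*$. We call $(1,h_1^*,\ldots,h_d^*)$ the \emph{$h^*$-vector} of $P$. Its last entry is the number of interior lattice points, and the sum of its entries is the \emph{normalized volume}, which is $d!$ times the Euclidean volume.

A basic problem in Ehrhart theory is to find the inequalities that these vectors satisfy. For polygons this was done by Scott \cite{Scott}, and for three-dimensional polytopes without interior lattice points by Treutlein \cite{Treutlein} and by Henk and Tagami \cite{HT}. For three-dimensional polytopes with interior lattice points we have $h_3^*\leq h_1^*\leq h_2^*$, the second inequality being due to Hibi \cite{Hibi}. Balletti proposed the following upper bounds to accompany these.

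\begin{conj}[\cite{Balletti}, \S 8]\label{conj:main}
Let $P$ be a three-dimensional lattice polytope with $k=h_3^*\geq 1$ interior lattice points. Then
\begin{align}
h_2^*&\leq 19k+16,\label{eq:A}\\
h_2^*-h_1^*&\leq 9k+9,\label{eq:B}\\
(5k+4)h_1^*+4&\leq (4k+5)h_2^*+4k^2.\label{eq:C}
\end{align}
\end{conj}

The conjecture is based on computer classifications of the polytopes with one or two interior lattice points \cite{Kas10,BK} and of the tetrahedra with at most eleven \cite{Balletti}. It brings together several earlier questions. Inequalities \eqref{eq:A} and \eqref{eq:C} imply $h_1^*\leq 16k+19$, and this bound and \eqref{eq:A} were conjectured by Balletti and Kasprzyk \cite[Conjecture 6.1]{BK}. Adding the two bounds the normalized volume by $36(k+1)$. That consequence, the three-dimensional Zaks--Perles--Wills conjecture, was recently proved by Liu, Tang, Tao, and Zhang \cite{LTTZ}. Inequality \eqref{eq:B} is a counterpart for arbitrary polytopes of a conjecture of Duong \cite{Duong}, which bounds the normalized volume by $12k+8$ when $P$ has only four boundary lattice points.

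\begin{theorem}\label{theorem:main}
Conjecture \ref{conj:main} is true.
\end{theorem}

We will deduce \eqref{eq:B} and \eqref{eq:C} from more precise results. The first determines the largest value of $h_2^*-h_1^*$ for each $k$.

\begin{theorem}\label{theorem:difference}
Among three-dimensional lattice polytopes with $k$ interior lattice points, the maximum of $h_2^*-h_1^*$ is $18$ if $k=1$, and is $9k+8$ if $k\geq 2$. If $h_1^*=k\geq 1$, then $h_2^*-h_1^*\leq 9k+7$.
\end{theorem}

The last statement is Duong's bound. The second result replaces the line in \eqref{eq:C} with a parabola. For $k\geq 2$ the two meet at the points $(h_1^*,h_2^*)=(4k+4,4k+4)$ and $(16k+19,19k+16)$, and between these points the parabola gives the stronger restriction.

\begin{theorem}\label{theorem:parabola}
Every three-dimensional lattice polytope with $k\geq 2$ interior lattice points satisfies
\[(k-1)^2(1+h_1^*+h_2^*+k)\leq (k+1)(h_2^*-h_1^*+3k-3)^2.\]
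Equality is attained for every $k\geq 2$.
\end{theorem}

Here is an outline of the argument. A general Laurent polynomial with Newton polytope $P$ defines a surface whose minimal model $S$ has geometric genus $k$. We compute the Euler characteristic of $S$ and apply Noether's formula to find that
\[h_2^*-h_1^*=9k+17-K_S^2-s-c.\]
Here $s$ counts the lattice points on the edges of $P$, and $c$ counts the curves of $S$ outside the torus. Since $K_S^2\geq 0$ and $s,c\geq 4$, this gives \eqref{eq:B}. Theorem \ref{theorem:parabola} comes from the Hodge index theorem, unless the interior lattice points are collinear, in which case we project along them. The formula also gives \eqref{eq:A}, except when $P$ has lattice width $2$, projects into a small triangle, or lies in one of finitely many tetrahedra. We treat those cases directly. The classifications for $k\leq 2$ are used only for \eqref{eq:A}, through it for \eqref{eq:C} when $k=2$, and for the last statement of Theorem \ref{theorem:difference}.

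Algebraic surfaces have been used in this way before. Noether's formula underlies the identities involving the numbers $12$ and $24$ for reflexive polygons and polytopes \cite{PRV,BS}, and the link between Scott's inequality and surfaces is described in \cite{HS}. The minimal models we use were studied by Batyrev \cite{Bat1}, who expressed their Chern numbers through the Fine interior of $P$, and by Bohnert \cite{Bohnert} in the case of lattice width $2$.

Section \ref{section:background} collects background on lattice polytopes and their surfaces. We prove the formula for $h_2^*-h_1^*$ and Theorem \ref{theorem:difference} in Section \ref{section:formula}, and Theorem \ref{theorem:parabola} in Section \ref{section:parabola}. Section \ref{section:width2} establishes \eqref{eq:A} in lattice width $2$, and Section \ref{section:main} finishes the proof of Theorem \ref{theorem:main}. One integral estimate is postponed to Appendix \ref{section:appendix}.

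\section{Lattice polytopes and their surfaces}\label{section:background}

In this section we fix notation and state the results that we take from the literature. From now on $P$ is a three-dimensional lattice polytope with normalized volume $V$, with $k\geq 1$ interior lattice points, and with $b$ boundary lattice points. We write $i(\cdot)$ for the number of lattice points in the relative interior of a polytope, and $\Delta_d=\conv(0,e_1,\ldots,e_d)$. Two polytopes are \emph{equivalent} if an affine automorphism of the lattice carries one to the other. The \emph{lattice width} $\lw(P)$ is the least length of the image of $P$ under a nonzero integral linear functional; since $k\geq 1$, it is at least $2$.

For a facet $F$ of a lattice polygon or polytope, let $d_F$ be the lattice distance from $F$, viewed as an affine function that is positive on the interior. If $F$ is a facet of $P$, let $A_F$ be its normalized area. A unimodular triangulation of $\partial P$ has $2b-4$ triangles, so $\sum_F A_F=2b-4$. We set
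\begin{equation}\label{eq:t}
t=V-(2b-4)=\sum_F A_F\,(d_F(m)-1),
\end{equation}
where $m$ is any point of $P$. From $h_1^*=k+b-4$ and $V=1+h_1^*+h_2^*+k$ we get
\begin{equation}\label{eq:dictionary}
2h_1^*=V-t+2k-4,\qquad 2h_2^*=V+t-4k+2,\qquad h_2^*-h_1^*=t-3(k-1).
\end{equation}
Thus Hibi's inequality says that $t\geq 3(k-1)$. Ehrhart reciprocity also gives $h_2^*=i(2P)-4k$.

The tetrahedron $W_k=\conv(0,2e_1,3e_2,6(k+1)e_3)$ has $h^*$-vector $(1,16k+19,19k+16,k)$. We need the following theorem only for polytopes of lattice width $2$.

\begin{theorem}[\cite{LTTZ}, Theorem 1.2]\label{theorem:zpw}
If $k\geq 3$, then $V\leq 36(k+1)$, with equality only if $P$ is equivalent to $W_k$.
\end{theorem}

\begin{theorem}[\cite{Kas10}; \cite{BK}, \S 6; \cite{Balletti}, Theorem 7.7]\label{theorem:smallk}
Suppose $k\leq 2$. Then $h_2^*\leq 19k+16$, and if $b=4$ then $V\leq 12k+8$.
\end{theorem}

\begin{theorem}[\cite{Kas06}]\label{theorem:terminal}
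Suppose a lattice tetrahedron with vertices $\nu_0,\ldots,\nu_3$ has the origin in its interior and contains no further lattice points. Write $\sum a_i\nu_i=0$ with coprime positive integers $a_i$. Then up to order $(a_0,\ldots,a_3)$ is one of
\[(1,1,1,1),\ (1,1,1,2),\ (1,1,2,3),\ (1,2,3,5),\ (1,3,4,5),\ (2,3,5,7),\ (3,4,5,7).\]
\end{theorem}

We will use two facts about lattice polygons. A polygon with exactly one interior lattice point has normalized area at most $9$ \cite{Scott}. A polygon of lattice width at least $3$ is either equivalent to $3\Delta_2$ or has at least three interior lattice points \cite[Theorem 4]{CC}.

Several of our estimates come from projections. Let $Q$ be the image of $P$ under the projection along a primitive vector $u$, with respect to the lattice $\ZZ^3/\ZZ u$. For $p\in Q$ let $\varphi(p)$ be the length of the fiber over $p$, measured in multiples of $u$. Then $\varphi$ is concave and $V=6\int_Q\varphi$. If $p$ is an interior lattice point of $Q$ with $j$ interior lattice points of $P$ above it, then $\varphi(p)\leq j+1$. At any interior point $p$ there is an affine function $\ell\geq\varphi$ with $\ell(p)=\varphi(p)$. Because $\ell$ is nonnegative on $Q$, Farkas' lemma lets us write
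\begin{equation}\label{eq:support}
\varphi\leq\ell=\sum_E\alpha_E\,d_E,\qquad \alpha_E\geq 0,\qquad \varphi(p)=\sum_E\alpha_E\,d_E(p),
\end{equation}
where $E$ runs over the edges of $Q$.

We now turn to surfaces, referring to \cite{CLS} for toric varieties and to \cite{Khovanskii} for hypersurfaces in them. For $\nu\in\ZZ^3$ put $\ord(\nu)=\min_{m\in P}\langle m,\nu\rangle$. Choose a smooth projective toric threefold $X$ whose fan refines the normal fan of $P$, and let $D_\nu$ be the divisor of the ray with primitive generator $\nu$. The divisor $L=-\sum\ord(\nu)D_\nu$ is big and base point free. A general Laurent polynomial $f$ over $\mathbb{C}$ with Newton polytope $P$ defines a smooth connected surface $Y\in|L|$ that is transverse to all torus orbits. Let
\[Z=Y\cap(\mathbb{C}^*)^3,\qquad B=Y\setminus Z,\qquad H=L|_Y.\]
Then $B$ is a simple normal crossing divisor, $H$ is nef, and $K_Y=H-B$. We have
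\begin{equation}\label{eq:invariants}
p_g(Y)=k,\qquad \chi(\mathcal{O}_Y)=k+1,\qquad H^2=V,\qquad K_Y\cdot H=t,\qquad e(Z)=V.
\end{equation}
The fourth equality holds because $H\cdot B=\sum_FA_F$. The last, in which $e$ denotes the topological Euler characteristic, is Kouchnirenko's theorem \cite{Kouchnirenko,Khovanskii}.

Each interior lattice point $m$ gives a holomorphic $2$-form $\omega_m$ on $Y$ with no zeros on $Z$, and $\omega_m/\omega_{m'}$ is the monomial $x^{m-m'}$. Two monomials with linearly independent exponents are algebraically independent on $Z$, since $f$ cannot divide a nonzero polynomial whose Newton polytope has dimension at most $2$.

As $p_g(Y)\geq 1$, there is a birational morphism $\pi:Y\to S$ to a smooth surface with $K_S$ nef. We abbreviate $K_S^2$ to $K^2$. Then $K^2\geq 0$, with strict inequality exactly when $S$ is of general type. We will use Noether's formula $12\chi(\mathcal{O}_S)=K^2+e(S)$, as well as Noether's inequality, which says that $K^2\geq 2k-4$ whenever $K^2>0$; see \cite{BHPV}.

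\section{A formula for $h_2^*-h_1^*$}\label{section:formula}

Let $s$ be the number of lattice points on the edges of $P$, including the vertices. Let $c$ be the number of irreducible components of $B$ that are not contracted by $\pi$.

\begin{prop}\label{prop:formula}
We have $s\geq 4$, $c\geq 4$, and
\[t+K^2+s+c=12k+14.\]
Equivalently, $h_2^*-h_1^*=9k+17-K^2-s-c$.
\end{prop}

\begin{proof}
Every holomorphic $2$-form on $Y$ is pulled back from $S$, and so vanishes on every curve contracted by $\pi$. Since $\omega_m$ has no zeros on $Z$, all contracted curves are components of $B$. If $B$ has $r$ components, then $\pi$ consists of $r-c$ blow-downs, and
\[e(S)=e(Y)-(r-c)=V+(e(B)-r)+c.\]

The number $e(B)-r$ is the sum of $1-2g$ over the components of $B$, where $g$ is the genus, minus the number of nodes of $B$. Each cone of the fan of $X$ determines a face of $P$, and we sort the contributions by this face.
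\begin{itemize}
\item The ray normal to a facet $F$ gives one smooth connected curve of genus $i(F)$, which contributes $1-2i(F)$.
\item Suppose an edge has lattice length $l$, and its normal cone is divided by $j$ rays into $j+1$ two-dimensional cones. Each of these rays gives $l$ disjoint rational curves, and each of these cones gives $l$ nodes. The total contribution is $-l$.
\item If a cone determines a vertex, then its orbit closure is disjoint from $Y$.
\end{itemize}
By Euler's formula, the number of facets minus the total length of the edges is $2-s$. Also $\sum_Fi(F)=b-s$. Hence
\[e(S)=V+(2-s)-2(b-s)+c=t+s+c-2,\]
and Noether's formula gives the claimed identity. Its second form follows from \eqref{eq:dictionary}.

We have $s\geq 4$ because $P$ has at least four vertices. For $u\in\ZZ^3$, the divisor of $x^u$ on $S$ is supported on the images of the $c$ uncontracted components. This defines a homomorphism $\ZZ^3\to\ZZ^c$, which is injective because $x^u$ is nonconstant on $Z$ for $u\neq 0$. Its image consists of divisors of degree zero with respect to an ample class, so it has rank at most $c-1$. Thus $c\geq 4$.
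\end{proof}

In particular we have proved \eqref{eq:B}, in the stronger form
\begin{equation}\label{eq:noether}
t+K^2\leq 12k+6.
\end{equation}
To improve the constant, we need to understand the case $K^2=0$.

\begin{lemma}\label{lemma:elliptic}
Suppose $k\geq 2$ and $K^2=0$. Then the interior lattice points of $P$ are collinear, and the projection $Q$ of $P$ along their line has exactly one interior lattice point. If $Q$ has $n$ edges, then $c\geq n+2$.
\end{lemma}

\begin{proof}
Three non-collinear interior lattice points would give two algebraically independent ratios of $2$-forms, making $S$ of general type. So the interior lattice points are collinear, and we may assume that $m$ and $m+e_3$ are among them.

Let $\Phi$ be the moving part of the pencil in $|K_S|$ spanned by $\omega_m$ and $\omega_{m+e_3}$. Both $\Phi$ and $K_S$ are nef, so $0\leq \Phi^2\leq \Phi\cdot K_S\leq K^2=0$. It follows that $x_3$ defines a morphism $S\to\mathbb{P}^1$. Its general fiber is the smooth completion of the curve $f(x_1,x_2,a)=0$, for a general constant $a$. This curve is nondegenerate with Newton polygon $Q$, so it is irreducible of genus $i(Q)$ by \cite{Khovanskii}. By adjunction that genus is $1$.

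For each edge of $Q$, the general fiber has a point outside $Z$ at which the orders of vanishing of $(x_1,x_2)$ form the primitive inner normal of that edge. The general fiber meets $S\setminus Z$ transversally at smooth points, so these are also the orders of $(x_1,x_2)$ along the component through that point. Thus $S\setminus Z$ has at least $n$ components that dominate $\mathbb{P}^1$. The fibers over $0$ and $\infty$ supply at least two more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:difference}]
Proposition \ref{prop:formula} gives $h_2^*-h_1^*\leq 18$ when $k=1$. When $k\geq 2$, Lemma \ref{lemma:elliptic} shows that $K^2+c\geq 5$, so $h_2^*-h_1^*\leq 9k+8$.

To see that these bounds are attained, first consider
\[\conv((0,0,0),(3,1,0),(0,3,1),(1,0,3))\subset 4\Delta_3.\]
Its only interior lattice point is $(1,1,1)$. It has $V=28$ and facet areas $7,1,1,1$, so its $h^*$-vector is $(1,4,22,1)$. Next consider
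\[\conv((-1,-1,0),(2,-1,1),(-1,2,-1),(0,-1,2k+2)).\]
Its projection along $e_3$ has the origin as its only interior lattice point, and the fiber there is $[0,k+\frac56]$. So it has $k$ interior lattice points. It has $V=18k+15$ and facet areas $6k+5,3,1,1$, so its $h^*$-vector is $(1,4k+3,13k+11,k)$.

Finally assume $h_1^*=k$. Then $b=4$, so $P$ is a tetrahedron whose facets have normalized area $1$, and the claim is that $V\leq 12k+8$. By Theorem \ref{theorem:smallk} we may take $k\geq 3$. If the claim fails, then $K^2+c\leq 5$. Noether's inequality rules out $K^2=1$, so $K^2=0$, and the polygon $Q$ of Lemma \ref{lemma:elliptic} is a triangle. Its normalized area $\tau$ is at most $9$. Three vertices of $P$ lie over the vertices of $Q$. If the fourth lies over the interior lattice point $p$, then $V=\tau\varphi(p)\leq 9(k+1)$. Otherwise it lies over an edge $E$. Then a facet of $P$ lies over $E$, and $V=\max_Qd_E\leq\tau\leq 9$. Both possibilities contradict $V\geq 12k+9$.
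\end{proof}

\section{A quadratic bound on the volume}\label{section:parabola}

By \eqref{eq:dictionary}, the inequality of Theorem \ref{theorem:parabola} can be written as
\begin{equation}\label{eq:parabola}
V\leq (k+1)\left(\frac{t}{k-1}\right)^2.
\end{equation}
For polytopes with collinear interior lattice points we will deduce it from a fact about polygons.

\begin{lemma}\label{lemma:moment}
If $Q$ is a lattice polygon of normalized area $\tau$ and $E$ is an edge of $Q$, then $6\int_Qd_E\leq\tau^2$.
\end{lemma}

\begin{proof}
Choose coordinates with $d_E=y$, let $w=\max_Qy$, and let $g(y)$ be the length of the horizontal slice of $Q$ at height $y$. Since $g$ is concave and $g(0)\geq 1$, the function $g_1(y)=g(y)-(1-y/w)$ is concave and nonnegative on $[0,w]$. Its integral is $(\tau-w)/2$. The centroid of a planar convex set is at least a third of the way across it in any direction, so $\int_0^wyg_1\leq\frac23w\int_0^wg_1$. Therefore
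\[6\int_Qd_E=w^2+6\int_0^wyg_1\leq w^2+2w(\tau-w)=\tau^2-(\tau-w)^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:parabola}]
First suppose the interior lattice points are not collinear. Then $k\geq 3$, and $K^2>0$ by Lemma \ref{lemma:elliptic}, so $K^2\geq 2k-4\geq k-1$. Since $K_Y-\pi^*K_S$ is effective and $H$ is nef, we have $t\geq\pi^*K_S\cdot H\geq 0$. The Hodge index theorem now gives $t^2\geq K^2V\geq(k-1)V$, which is stronger than \eqref{eq:parabola}.

Now suppose they lie on a line with primitive direction $u$. Let $Q$ be the projection along $u$, let $\tau$ be its normalized area, and let $p$ be the image of the line. Since $d_E(p)\geq 1$ for every edge $E$, the coefficients in \eqref{eq:support} satisfy $\sum\alpha_E\leq\varphi(p)\leq k+1$. Lemma \ref{lemma:moment} then gives $V\leq(k+1)\tau^2$.

Let $m$ be the midpoint of the segment spanned by the interior lattice points. For a facet $F$ with primitive normal $\nu_F$, both endpoints of this segment satisfy $d_F\geq 1$, so $d_F(m)-1\geq\frac{k-1}{2}|\langle u,\nu_F\rangle|$. The facets cover $Q$ twice, which means that $\sum_FA_F|\langle u,\nu_F\rangle|=2\tau$. By \eqref{eq:t} we get $t\geq(k-1)\tau$, and \eqref{eq:parabola} follows.

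Equality holds for $W_k$, which has $V=36(k+1)$ and $t=6(k-1)$. It also holds for
\[\conv((1,0,0),(0,1,0),(-1,-1,0),(-1,-1,3k+3)),\]
which has $V=9(k+1)$, $t=3(k-1)$, and $h^*$-vector $(1,4k+4,4k+4,k)$.
\end{proof}

\section{Polytopes of lattice width $2$}\label{section:width2}

We now begin the proof of \eqref{eq:A}, starting with the lattice width at which equality occurs. Suppose $P\subset\RR^2\times[0,2]$, and let $P_0$, $G$, and $P_2$ be its slices at heights $0$, $1$, and $2$. Then $P_0$, $P_2$, and $2G$ have integral vertices, $i(G)=k$, and $P_0+P_2\subset 2G$. The pyramid
\[C=\conv(\{0\}\cup(2G\times\{2\}))\]
is a lattice polytope with the same middle slice, so it too has $k$ interior lattice points.

\begin{lemma}\label{lemma:pyramid}
We have $h_2^*(P)\leq h_2^*(C)=i(2G)+i(3G)-3k$.
\end{lemma}

\begin{proof}
The slices of $2P$ at heights $1$, $2$, and $3$ are $P_0+G$, $2G$, and $P_2+G$. Those of $2C$ are $G$, $2G$, and $3G$. Since $h_2^*(P)=i(2P)-4k$, and likewise for $C$, it is enough to show that
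\[i(P_0+G)+i(P_2+G)\leq i(G)+i(P_0+P_2+G).\]
The map $R\mapsto i(R+G)$ is a valuation on lattice polytopes in $\RR^2$ that is invariant under lattice translations. By McMullen's theorem \cite{McMullen}, $i(mP_0+nP_2+G)$ is a polynomial of degree at most $2$ in the integers $m,n\geq 0$. Its quadratic part is the area of $mP_0+nP_2$. The right side of our inequality minus the left side is the coefficient of $mn$, which is twice a mixed area and hence nonnegative.
\end{proof}

\begin{lemma}\label{lemma:strip}
If $k\geq 3$ and $G\subset\RR\times[-1,1]$, then $i(2G)+i(3G)\leq 22k+16$.
\end{lemma}

\begin{proof}
Translate so that the interior lattice points of $G$ are $(1,0),\ldots,(k,0)$, and set $\kappa=k+1$. Since $(0,0)$ and $(\kappa,0)$ are not interior, there are real numbers $\alpha$ and $\beta$ with $\alpha y\leq x\leq\kappa+\beta y$ on $G$. If the line $y=j$ meets the interior of $nG$, then the number of interior lattice points on it is at most
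\begin{equation}\label{eq:row}
n\kappa+\lceil\beta j\rceil-\lfloor\alpha j\rfloor-1.
\end{equation}
Up to reflection, the range of $y$ on $G$ is $[-1,1]$, $[-\frac12,\frac12]$, or $[-1,\frac12]$.

In the first two cases we pair the rows $j$ and $-j$ for $j>0$. By \eqref{eq:row} each pair contributes at most $2n\kappa$, and the row $j=0$ contributes at most $n\kappa-1$. Thus
\[i(2G)+i(3G)\leq(6\kappa-1)+(15\kappa-1)=21k+19\leq 22k+16.\]

In the third case, let $[x_0,x_1]$ be the slice of $G$ at $y=\frac12$. We may increase $\alpha$ to $2x_0$ and decrease $\beta$ to $2(x_1-\kappa)$, because all vertices outside this slice have $y\leq 0$. Now $\alpha$ and $\beta$ are integers, and $\gamma=\alpha-\beta\leq 2\kappa$. The bound \eqref{eq:row} becomes $n\kappa-\gamma j-1$. Summing over $j=-1,0$ for $n=2$ and over $j=-2,-1,0,1$ for $n=3$ gives
\[i(2G)+i(3G)\leq 16\kappa+3\gamma-6\leq 22k+16.\qedhere\]
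\end{proof}

\begin{prop}\label{prop:width2}
If $\lw(P)=2$ and $k\geq 3$, then $h_2^*\leq 19k+16$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:pyramid} we may replace $P$ with $C$. Suppose first that $K^2=0$. By Lemma \ref{lemma:elliptic}, projecting $G$ along its interior lattice points gives an interval with just one integer in its interior. So we may take $G\subset\RR\times[-1,1]$, and Lemmas \ref{lemma:pyramid} and \ref{lemma:strip} give the result.

Now suppose $K^2>0$, so that $K^2\geq 2k-4$. Let $l$ be the number of lattice points on the boundary of the base $2G$. Then $s\geq l+1$, and Proposition \ref{prop:formula} gives $l\leq 10k+13-t$. The base has normalized area $V/2$. Every other facet is a triangle whose apex is at lattice distance at most $2$ from an edge of the base, so these facets have total normalized area at most $2l$. By \eqref{eq:t} we have $t\geq V/2-2l$. Eliminating $l$, we find that
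\[V+2t\leq 40k+52.\]
If $P$ is equivalent to $W_k$ there is nothing to prove. Otherwise $V\leq 36k+35$ by Theorem \ref{theorem:zpw}, and
\[4h_2^*=(V+2t)+V-8k+4\leq 68k+91.\]
Hence $h_2^*\leq 17k+22$, which is at most $19k+16$ for $k\geq 3$.
\end{proof}

\section{Balletti's inequalities hold for every lattice width}\label{section:main}

For the remaining polytopes we use the following criterion.

\begin{lemma}\label{lemma:criterion}
If $V-K^2\leq 30k+25$, then $h_2^*\leq 19k+16$.
\end{lemma}

\begin{proof}
By \eqref{eq:dictionary} and \eqref{eq:noether} we have $2h_2^*\leq V-K^2+8k+8\leq 38k+33$.
\end{proof}

To verify the criterion, we measure how far $P$ can be shrunk while some point stays at distance at least $1$ from all its supporting planes. Let $\mu$ be the least real number for which there exists $\xi\in\RR^3$ with
\begin{equation}\label{eq:psi}
\psi(\nu):=\langle\xi,\nu\rangle-\mu\ord(\nu)\geq 1\qquad\text{for all nonzero }\nu\in\ZZ^3.
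\end{equation}
Since the fan of $X$ is smooth and $\ord$ is linear on its cones, it is enough to impose \eqref{eq:psi} on the ray generators. Thus $\mu$ is the value of a finite linear program. Adding the inequalities for $\nu$ and $-\nu$ shows that $\mu>0$, and taking $\xi$ to be an interior lattice point shows that $\mu\leq 1$. We fix an optimal $\xi$ and set $\lambda=1-\mu$. The number $\mu$, and the idea of projecting $P$ by means of the vectors with $\psi(\nu)=1$, come from polyhedral adjunction theory \cite{DHNP,GH,Bat2}. We include proofs of the two facts we need.

\begin{lemma}\label{lemma:lambda}
We have $t\geq\lambda V$ and $K^2\geq\lambda^2V$.
\end{lemma}

\begin{proof}
The class $K_Y-\lambda H=(K_X+\mu L)|_Y$ is numerically equivalent to the effective real divisor $\sum(\psi(\nu)-1)D_\nu|_Y$. Intersecting with $H$ gives the first inequality. The divisor $H'=\pi_*H$ is nef, it satisfies $(H')^2\geq H^2$, and $K_S-\lambda H'$ is numerically equivalent to an effective divisor. Since $K_S$ is also nef, $K^2\geq\lambda K_S\cdot H'\geq\lambda^2(H')^2\geq\lambda^2V$.
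\end{proof}

\begin{lemma}\label{lemma:simplex}
There is a lattice simplex $R$ of dimension $1$, $2$, or $3$ with the origin in its relative interior, such that $\psi=1$ at each vertex of $R$, and such that the only lattice points of $R$ are its vertices and the origin.
\end{lemma}

\begin{proof}
The origin lies in the convex hull of the ray generators with $\psi(\nu)=1$. Otherwise a small change in $\xi$ would make all inequalities of the linear program strict, and $\mu$ could be decreased. So some lattice simplex has the origin in its relative interior and has $\psi=1$ at its vertices. Let $R$ be such a simplex with the fewest lattice points.

Suppose $R$ contains a nonzero lattice point $\nu$ that is not a vertex. Since $\psi$ is convex, $\psi(\nu)\leq 1$, so $\psi(\nu)=1$ by \eqref{eq:psi}. In the stellar subdivision of $R$ at $\nu$, the simplex with the origin in its relative interior misses a vertex of $R$. This contradicts our choice of $R$.
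\end{proof}

\begin{prop}\label{prop:wide}
If $\lw(P)\geq 3$ and $k\geq 3$, then $V-K^2\leq 30k+25$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:lambda} and \eqref{eq:noether},
\begin{equation}\label{eq:lambda}
V-K^2\leq(1-\lambda^2)V\qquad\text{and}\qquad\lambda(1+\lambda)V\leq 12k+6.
\end{equation}
If $\lambda\geq\frac27$, these give $V-K^2\leq\frac{1-\lambda}{\lambda}(12k+6)\leq 30k+15$. So we may assume that $\mu>\frac57$.

Let $\nu_i$ be the vertices of the simplex $R$ from Lemma \ref{lemma:simplex}, and write $\sum a_i\nu_i=0$ with coprime positive integers $a_i$. Set $q=\sum a_i$ and $n=-\sum a_i\ord(\nu_i)$. Summing the equations $a_i\psi(\nu_i)=a_i$ gives $\mu n=q$, so the integer $n$ satisfies $q\leq n<\frac75q$. The integral affine functions $y_i=\langle\,\cdot\,,\nu_i\rangle-\ord(\nu_i)$ satisfy
\begin{equation}\label{eq:container}
y_i\geq 0\quad\text{and}\quad\sum a_iy_i=n\quad\text{on }P.
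\end{equation}
We split into cases according to the dimension of $R$.
\begin{itemize}
\item Suppose $\dim R=1$. Then $\nu_1=-\nu_0$ and $q=n=2$, contradicting $\lw(P)\geq 3$.

\item Suppose $\dim R=2$. The origin divides $R$ into three unimodular triangles, so $a_0=a_1=a_2=1$, and $\nu_1,\nu_2$ is a basis for the lattice in the plane of $R$. Thus $n\leq 4$, and $(y_1,y_2)$ is a lattice projection of $P$ onto a polygon $Q\subset 4\Delta_2$ of lattice width at least $3$.

If $Q$ is equivalent to $3\Delta_2$, then its centroid is its interior lattice point $p$. Jensen's inequality gives $V\leq 27\varphi(p)\leq 27(k+1)\leq 30k+25$.

Otherwise $Q$ has three interior lattice points, and Lemma \ref{lemma:quartic} gives $V\leq 20(k+3)$. In this case $n=4$ and $\lambda=\frac14$, so $V-K^2\leq\frac{75}{4}(k+3)$. This is at most $30k+25$ for $k\geq 3$.

\item Suppose $\dim R=3$. Let $\iota$ be the index of the sublattice generated by the $\nu_i$. By \eqref{eq:container}, $P$ lies in a tetrahedron of normalized volume $n^3/(\iota a_0a_1a_2a_3)$. Since $\lambda=1-q/n$, we get from \eqref{eq:lambda} that
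\[V-K^2\leq\frac{N}{\iota},\qquad\text{where }N=\frac{nq(2n-q)}{a_0a_1a_2a_3}.\]
The number $N$ increases with $n$. For the weights in Theorem \ref{theorem:terminal} we find the following.
\[\begin{array}{c|c|c|c}
(a_0,a_1,a_2,a_3)&q&\text{largest }n&\text{largest }\lfloor N\rfloor\\\hline
(1,1,1,1)&4&5&120\\
(1,1,1,2)&5&6&105\\
(1,1,2,3)&7&9&115\\
(1,2,3,5)&11&15&104\\
(1,3,4,5)&13&18&89\\
(2,3,5,7)&17&23&53\\
(3,4,5,7)&19&26&38
\end{array}\]
As $V-K^2$ is an integer and $30k+25\geq 115$, we are done unless we are in the first row with $n=5$, $\iota=1$, and $k=3$. Then $P\subset 5\Delta_3$, and one of the four interior lattice points $m$ of $5\Delta_3$ is not interior to $P$. The octahedron defined by $|y_i-y_i(m)|\leq 1$ for all $i$ lies in $5\Delta_3$, is symmetric about $m$, and has normalized volume $32$. Since $P$ lies on one side of a plane through $m$, it misses half of this octahedron. Hence $V\leq 125-16=109$.\qedhere
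\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Inequality \eqref{eq:A} holds for $k\leq 2$ by Theorem \ref{theorem:smallk}. For $k\geq 3$ it follows from Proposition \ref{prop:width2} if $\lw(P)=2$, and from Proposition \ref{prop:wide} and Lemma \ref{lemma:criterion} otherwise. Inequality \eqref{eq:B} is contained in Theorem \ref{theorem:difference}.

When $k=1$, inequality \eqref{eq:C} is Hibi's inequality $h_1^*\leq h_2^*$. Assume $k\geq 2$ and put $\theta=t/(k-1)$, so that $\theta\geq 3$. Substituting \eqref{eq:dictionary} gives
\[(4k+5)h_2^*+4k^2-(5k+4)h_1^*-4=\frac{k-1}{2}\Bigl(9(\theta-2)(k+1)-V\Bigr).\]
So we must show that $V\leq 9(\theta-2)(k+1)$. If $\theta\leq 6$, then $\theta^2\leq 9(\theta-2)$, and this follows from \eqref{eq:parabola}. If $\theta>6$, then \eqref{eq:A} gives
\[V=2h_2^*+4k-2-t\leq 42k+30-6(k-1)=36(k+1)\leq 9(\theta-2)(k+1).\qedhere\]
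\end{proof}

Equality holds in \eqref{eq:A} for $W_k$, and in \eqref{eq:C} for both tetrahedra at the end of Section \ref{section:parabola}. Our results leave some natural questions open.
\begin{itemize}
\item For fixed $k$, what is the convex hull of the pairs $(h_1^*,h_2^*)$ that occur? We have found sharp supporting lines, but we do not claim that they are the only ones needed.
\item The boundary lattice points on the edges of $P$ enter Proposition \ref{prop:formula} through $s$. What is the largest value of $h_2^*-h_1^*$ when both $k$ and the number of vertices are fixed?
\item Is there a sharp analogue of \eqref{eq:B} in dimension four? Our argument uses the fact that a surface's Euler characteristic is determined by $\chi(\mathcal{O})$ and $K^2$, and this has no direct counterpart for threefolds.
\end{itemize}

\appendix

\section{Computations on the triangle $4\Delta_2$}\label{section:appendix}

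Here we prove the estimate used in Proposition \ref{prop:wide}. When $Q=4\Delta_2$, a stronger bound is obtained in \cite[\S 4.2]{LTTZ} by integrating against barycentric coordinates. We modify those weights so that they also work after corners of the triangle have been cut off.

\begin{lemma}\label{lemma:quartic}
Suppose $P$ has a lattice projection onto a polygon $Q\subset 4\Delta_2$ with three interior lattice points. Then $V\leq 20(k+3)$.
\end{lemma}

\begin{proof}
Write $T=4\Delta_2$, with coordinates $x$, $y$, and $z=4-x-y$. In the coordinates $(x,y)$, the interior lattice points of $Q$ are $p_x=(2,1)$, $p_y=(1,2)$, and $p_z=(1,1)$. Let $T_x$ be the part of $T$ where $x$ is the largest of the three coordinates, and put
\[\gamma_x=\frac14\cdot\frac x4+\frac34\cdot\mathbf{1}_{T_x}.\]
Define $\gamma_y$ and $\gamma_z$ in the same way. These three nonnegative functions add up to $1$ almost everywhere on $T$. The densities $x/4$ and $\mathbf{1}_{T_x}$ both have mass $\frac83$, and their barycenters are $(2,1)$ and $(\frac{22}{9},\frac79)$. So $\gamma_x$, $\gamma_y$, and $\gamma_z$ have mass $\frac83$ and barycenters $(\frac73,\frac56)$, $(\frac56,\frac73)$, and $(\frac56,\frac56)$.

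We claim that for each edge $E$ of $Q$ and each $v\in\{x,y,z\}$,
\begin{equation}\label{eq:claim}
\int_Q\gamma_v\,d_E\leq\frac{10}{3}\,d_E(p_v).
\end{equation}
If $E$ lies on a side of $T$, say $d_E=x$, then the integrals over all of $T$ are $\frac{56}{9}$, $\frac{20}{9}$, and $\frac{20}{9}$, and the claim holds.

Any other edge joins two lattice points of $\partial T$ and has $p_x$, $p_y$, and $p_z$ strictly on one side. Up to permuting the coordinates, it therefore joins $(0,1)$ to $(j,0)$ for some $1\leq j\leq 4$. Then $d_E=x+jy-j$, which takes the values $2$, $1+j$, and $1$ at $p_x$, $p_y$, and $p_z$. On $T$ it is negative only in the triangle $U=\conv((0,0),(j,0),(0,1))$, and $\int_U|d_E|=j^2/6$. We have
\[\int_Q\gamma_v\,d_E\leq\int_T\gamma_v\,d_E+\int_U\gamma_v\,|d_E|.\]
On $U$ we have $\gamma_z\leq 1$, and also $\gamma_y\leq\frac1{16}$ because $y\leq 1$. Points of $T_x$ satisfy $x\geq\frac43\geq\frac j3$, and the part of $U$ with $x\geq\frac j3$ accounts for the fraction $(\frac23)^3$ of $\int_U|d_E|$. Since $\frac14+\frac34(\frac23)^3<\frac12$, it follows that $\int_U\gamma_x|d_E|\leq j^2/12$. Thus \eqref{eq:claim} reduces to
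\[\frac{4(14-j)}{9}+\frac{j^2}{12}\leq\frac{20}{3},\qquad
\frac{4(5+8j)}{9}+\frac{j^2}{96}\leq\frac{10(1+j)}{3},\qquad
\frac{4(5-j)}{9}+\frac{j^2}{6}\leq\frac{10}{3}.\]
These hold at $j=1$ and $j=4$, and hence in between by convexity.

Combining \eqref{eq:claim} with \eqref{eq:support} at the point $p_v$ gives $\int_Q\gamma_v\varphi\leq\frac{10}{3}\varphi(p_v)$. Summing over $v$, we conclude that
\[V=6\int_Q\varphi\leq 20\bigl(\varphi(p_x)+\varphi(p_y)+\varphi(p_z)\bigr)\leq 20(k+3).\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Balletti} G. Balletti. Enumeration of lattice polytopes by their volume. \emph{Discrete Comput. Geom.} 65, 2021. arXiv:1811.03357.

\bibitem{BK} G. Balletti and A. M. Kasprzyk. Three-dimensional lattice polytopes with two interior lattice points. arXiv:1612.08918, 2016.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, and A. Van de Ven. \emph{Compact Complex Surfaces}. Springer, second edition, 2004.

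\bibitem{Bat1} V. Batyrev. Canonical models of toric hypersurfaces. \emph{Algebr. Geom.} 10, 2023. arXiv:2008.05814.

\bibitem{Bat2} V. Batyrev. Projecting lattice polytopes according to the Minimal Model Program. Preprint, 2023.

\bibitem{BS} V. Batyrev and K. Schaller. Stringy Chern classes of singular toric varieties and their applications. \emph{Commun. Number Theory Phys.} 11, 2017.

\bibitem{Bohnert} M. Bohnert. Lattice 3-polytopes of lattice width 2 and corresponding toric hypersurfaces. arXiv:2412.17545, 2024.

\bibitem{CC} W. Castryck and F. Cools. Newton polygons and curve gonalities. \emph{J. Algebraic Combin.} 35, 2012.

\bibitem{CLS} D. Cox, J. Little, and H. Schenck. \emph{Toric Varieties}. American Mathematical Society, 2011.

\bibitem{DHNP} S. Di Rocco, C. Haase, B. Nill, and A. Paffenholz. Polyhedral adjunction theory. \emph{Algebra Number Theory} 7, 2013.

\bibitem{Duong} H. Duong. Minimal volume $k$-point lattice $d$-simplices. arXiv:0804.2910, 2008.

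\bibitem{GH} S. Garz\'on Mora and C. Haase. Fine polyhedral adjunction theory. Preprint, 2023.

\bibitem{HS} C. Haase and J. Schicho. Lattice polygons and the number $2i+7$. \emph{Amer. Math. Monthly} 116, 2009.

\bibitem{HT} M. Henk and M. Tagami. Lower bounds on the coefficients of Ehrhart polynomials. \emph{European J. Combin.} 30, 2009.

\bibitem{Hibi} T. Hibi. A lower bound theorem for Ehrhart polynomials of convex polytopes. \emph{Adv. Math.} 105, 1994.

\bibitem{Kas06} A. M. Kasprzyk. Toric Fano three-folds with terminal singularities. \emph{Tohoku Math. J.} 58, 2006.

\bibitem{Kas10} A. M. Kasprzyk. Canonical toric Fano threefolds. \emph{Canad. J. Math.} 62, 2010.

\bibitem{Khovanskii} A. G. Khovanskii. Newton polyhedra and the genus of complete intersections. \emph{Funct. Anal. Appl.} 12, 1978.

\bibitem{Kouchnirenko} A. G. Kouchnirenko. Poly\`edres de Newton et nombres de Milnor. \emph{Invent. Math.} 32, 1976.

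\bibitem{LTTZ} F. Liu, J. Tang, S. Tao, and Z. Zhang. The Zaks--Perles--Wills volume conjecture I: three-dimensional lattice polytopes. arXiv:2611.22337, 2026.

\bibitem{McMullen} P. McMullen. Valuations and Euler-type relations on certain classes of convex polytopes. \emph{Proc. London Math. Soc.} 35, 1977.

\bibitem{PRV} B. Poonen and F. Rodriguez-Villegas. Lattice polygons and the number 12. \emph{Amer. Math. Monthly} 107, 2000.

\bibitem{Scott} P. R. Scott. On convex lattice polygons. \emph{Bull. Austral. Math. Soc.} 15, 1976.

\bibitem{Treutlein} J. Treutlein. Lattice polytopes of degree 2. \emph{J. Combin. Theory Ser. A} 117, 2010.

\end{thebibliography}

\end{document}
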